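# Capillary Stokes flow of a graph: analyticity from a slope bound, critical well-posedness, and overturning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matioc and Prokert proved that the two-dimensional one-phase Stokes flow driven by surface tension is locally well-posed in $H^s(\mathbb R)$ for $s\in(3/2,2)$. We show that a bound on the slope alone, however large, implies analyticity and continuation of the solution. We prove local well-posedness for large data in the critical class $H^{3/2}\cap W^{1,\infty}$, for $C^1$ data, and for data with small corners. The solution is global when the slope has small BMO norm. We also show that some smooth graphs overturn in finite time, so the exponent $3/2$ cannot be lowered.

## 1. Introduction

A fluid occupies $\Omega_t=\{(x,y):y<f(t,x)\}$. Its boundary $\Gamma_t$ has outer normal $\nu$, curvature $\kappa$ and normal velocity $V_n$. With $\mathsf T=-pI+\nabla v+\nabla v^\top$, the problem is

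$$
\begin{gathered}
\Delta v=\nabla p,\quad \operatorname{div}v=0\ \text{ in }\Omega_t,\qquad (v,p)\to0\ \text{ at infinity},\\
\mathsf T\nu=\kappa\nu,\quad V_n=v\cdot\nu\ \text{ on }\Gamma_t,\qquad f(0)=f_0 .
\end{gathered}\tag{1}
$$

The viscosity and surface tension have been normalized to $1$ by rescaling. The problem is invariant under $f\mapsto\lambda f(t/\lambda,x/\lambda)$, so $\dot H^{3/2}$ and $\dot W^{1,\infty}$ are critical spaces. Write $H^\infty=\bigcap_kH^k(\mathbb R)$.

### Previous results

To my knowledge, the best result for (1) is the following.

**Theorem MP** (Matioc–Prokert [1, Theorem 1.1]). *Let $s\in(3/2,2)$ and $f_0\in H^s$. There is a unique maximal solution $f\in C([0,T_+),H^s)\cap C^1([0,T_+),H^{s-1})$. These solutions form a continuous semiflow and belong to $C^\infty((0,T_+),H^\infty)$. If $T_+<\infty$, then $\|f(t)\|_{H^s}$ is unbounded.*

The large-data theory for two-phase graphs has the same subcritical range and continuation criterion [2, 3]. For two phases, global solutions for small data are constructed in [3, 4]. For bounded drops with more regular boundaries, well-posedness, stability of balls and analyticity are known [5, 6].

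Critical well-posedness is known for related equations, including the Muskat and Peskin problems [7, 8]. Overturning is known for the Muskat problem [9] and for gravity-driven Stokes flow without surface tension [10]. These four papers do not treat (1).

### New results

A *Lipschitz solution* on $[0,T)$ is a function $f\in C([0,T),H^1)\cap C^\infty((0,T),H^\infty)$ that solves (1) for $t>0$ and has $f_x$ bounded on compact time intervals. The solutions of Theorem MP are of this kind.

**Theorem 1 (the slope controls regularity).** *For every $L\ge1$ there are $c,C>0$ with the following property. If a Lipschitz solution satisfies $|f_x|\le L$ on $[0,t]\times\mathbb R$, then $f(t,\cdot)$ extends holomorphically to $\{|\operatorname{Im}x|<ct\}$, and $|f_x|\le C$ there. Moreover, in Theorem MP,*

$$T_+<\infty\quad\Longrightarrow\quad\sup_{t<T_+}\|f_x(t)\|_\infty=\infty .$$

For $\ell\in(0,\infty]$, put

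$$\operatorname{osc}_\ell(h)=\sup_{|I|\le\ell}\Big(\frac1{|I|}\int_I|h-h_I|^2\Big)^{1/2},$$

where $I$ runs over bounded intervals and $h_I$ is the mean of $h$ on $I$. Thus $\operatorname{osc}_\infty$ is the BMO seminorm. Let $C^1_0$ denote the $C^1$ functions that vanish at infinity together with their derivative.

**Theorem 2 (critical well-posedness).** *For every $L\ge1$ there is $\delta>0$ with the following property. Suppose that, for some $\ell_0\in(0,\infty]$,*

$$f_0\in H^1,\qquad\|f_0'\|_\infty\le L,\qquad \operatorname{osc}_{\ell_0}(f_0')\le\delta^4. \tag{2}$$

*Put $T=\delta^4\ell_0$.*

*(a) There is a Lipschitz solution on $[0,T)$ with*

$$\|f_x(t)\|_\infty\le L+1,\qquad t\|f_{xx}(t)\|_\infty\le\delta. \tag{3}$$

*It is the only Lipschitz solution with datum $f_0$ that satisfies (3) near $t=0$.*

*(b) Let $\mathcal X$ be $H^1$, $H^{3/2}$ or $H^1\cap C^1_0$. If $f_0\in\mathcal X$, then $f\in C([0,T),\mathcal X)$. On the set of data satisfying (2), the solution map is continuous from $\mathcal X$ to $C([0,T'],\mathcal X)$ for every $T'<T$. For the last two spaces, $f$ is the only Lipschitz solution in $C([0,T),\mathcal X)$ with datum $f_0$.*

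*(c) If $\ell_0=\infty$, the solution is global and $\|f_x(t)\|_\infty\le C(L)\|f_0'\|_{L^2}^{2/3}t^{-1/3}$.*

Every $f_0$ in $H^{3/2}\cap W^{1,\infty}$ or in $H^1\cap C_0^1$ satisfies (2) for some $L$ and $\ell_0$. Each of these critical classes strictly contains $\bigcup_{s>3/2}H^s$. Condition (2) also allows small corners.

Part (c) covers small Lipschitz data. It also covers arbitrarily large slopes, provided the $\dot H^{3/2}$ norm is small in terms of $L$. For $H^s$ data as in (c), the small viscosity limit of [1, Theorem 1.2] therefore holds on every bounded time interval.

**Theorem 3 (overturning and sharpness).** *There is $f_0\in C_c^\infty(\mathbb R)$ with $T_+<\infty$. As $t\to T_+$, the slope is unbounded and the curvature stays bounded. Consequently, there are data $f_{0,n}\in C_c^\infty$, bounded in $H^{3/2}\cap W^{1,\infty}$ and tending to $0$ in every $H^s$ with $s<3/2$, such that $T_+(f_{0,n})\to0$.*

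I do not treat $H^{3/2}$ data with unbounded slope, or the two-phase problem.

**Method and credit.** The holomorphic structure used in Section 3 underlies the exact solutions of Hopper [11] and Richardson [12], and Crowdy's quadrature identities [13]. Constructing a Schwarz function from a Cauchy transform is classical; see Sakai [14]. The new step is to show that the singularities of this transform retreat from any Lipschitz interface at a definite speed. Starting from a curve with a vertical tangent in Section 6 follows [9].

## 2. The boundary velocity

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R)$, $H$ for the Hilbert transform, and $\Lambda=H\partial_x$. Constants depend only on the slope bound $L\geq 1$ unless stated otherwise.

We consider $f\in mx+H^\infty$ with $|f'|\le L$. The case $m\ne0$ is needed only in Section 6. Put

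$$w=f',\quad \omega=\sqrt{1+w^2},\quad\tau=\frac{(1,w)}\omega,\quad\nu=\frac{(-w,1)}\omega,\quad g=\tau-\tau(\infty).$$

Let $S_b(x,\xi)=\frac{b(x)-b(\xi)}{x-\xi}$ and $S=S_f$. Call a function of $s$ *admissible* if it is a polynomial, possibly with matrix coefficients, divided by a power of $1+s^2$.

For symmetric matrix-valued $A$ with $A'$ admissible, let $K_A$ and $\widetilde K_A$ be the operators with kernels

$$k=-\partial_\xi A(S)=A'(S)\frac{w(\xi)-S}{x-\xi},\qquad \tilde k=\partial_xA(S)=A'(S)\frac{w(x)-S}{x-\xi}.$$

Then $K_A^*=-\widetilde K_A$, and integration by parts gives $(K_Ah)'=\widetilde K_Ah'$. The same relations hold for $H$, with $\widetilde H=H$.

The operators of [1] are $\mathbb D=K_{A_1}$ and $\mathbb V=-\frac14H+K_{A_2}$, where

$$A_1'=\frac{(1,s)\otimes(1,s)}{\pi(1+s^2)^2},\qquad A_2=\frac1{4\pi}\Big(\frac{(1,s)\otimes(1,s)}{1+s^2}-\frac{\log(1+s^2)}2I\Big).$$

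Besides Theorem MP, we use three facts from that paper.

* **(F1)** [1, Lemma 3.2(i)]. For admissible $A$, the principal value operator with kernel $A(S)S_{b_1}\cdots S_{b_n}/(x-\xi)$ has $L^2$ norm at most $C_{A,n,L}\prod\|b_j'\|_\infty$.
* **(F2)** [1, Theorem 3.1]. For $f\in \mathrm{BUC}^1$ with $|f'|\le L$, the operators $\frac12\pm\mathbb D$ are invertible on $L^2$, with inverses bounded by $C(L)$.
* **(F3)** [1, Theorem 2.1, Corollary 4.3, Proposition 4.4]. For $f\in H^3$, the velocity and pressure are the hydrodynamic single layer potentials with density $\beta'$, where $\beta=(\frac12+\mathbb D)^{-1}g$. With $u(x)=v(x,f(x))$, problem (1) reads

$$(\tfrac12-\mathbb D)u=\mathbb Vg,\qquad f_t=\Phi(f):=u_2-wu_1. \tag{4}$$

Fact (F2) extends to $m\neq0$. Indeed, cut off $f$ at scale $n$, keeping the slope below $CL$. On a fixed test function, this changes $\mathbb D$ and $\mathbb D^*$ only for $|x|>n$, and only by $O(1/|x|)$. The lower bounds for $\frac12\pm\mathbb D$ and their adjoints therefore pass to the limit.

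Thus (4) defines $u$ and $\Phi$ for every $m$, with $\|u\|\le C\|g\|$ and

$$u=-\tfrac12Hg+R,\qquad R=2K_{A_2}g+2\mathbb Du. \tag{5}$$

For $j\ge1$ we have

$$|\partial_x^jk|\le \frac{C_j(\|w\|_{C^{j+1}})}{1+|x-\xi|^2},\qquad\int\partial_x^jk\,d\xi=0. \tag{6}$$

For $|x-\xi|\le1$ the bound follows from $S=\int_0^1w(\xi+\lambda(x-\xi))\,d\lambda$. For $|x-\xi|\geq1$ it follows from $\partial_x^jS=O(|x-\xi|^{-1})$.

The same estimates apply to derivatives of $k$ with respect to $f$. Hence $K_A$ maps $L^2$ to $H^\infty$, and $\Phi$ is a smooth map from $mx+H^{j+3}$ to $H^j$.

A *regular solution* is a smooth curve $t\mapsto f(t)\in mx+H^\infty$ whose graphs arise from a solution of (1) by a fixed rotation of the plane. Layer potentials commute with rotations, so regular solutions satisfy (4).

For $a\in\mathbb C$, define

$$[h]_a=\inf_{c}\Big\|\frac{h-c}{|x-a|}\Big\|,$$

where $c$ is constant. For real $a$ and smooth $h$, the infimum is attained at $c=h(a)$.

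**Lemma 4.** *For all $a\in\mathbb C$, we have $[u]_a\le C[g]_a\le C[w]_a$.*

*Proof.* The second inequality holds because $g$ is a Lipschitz function of $w$.

Let $b$ be smooth, bounded and Lipschitz. The commutator $[b,\widetilde K_A]$ has kernel $A'(S)(w(x)-S)S_b$. Integrating by parts in $\xi$ and using (F1) gives

$$\|[b,\widetilde K_A]h'\|\le C\|b'\|_\infty\|h\|. \tag{7}$$

The same holds for $H$.

For $\Psi\in C_c^\infty(\mathbb R,\mathbb R^2)$, put $\gamma=(\frac12+\mathbb D)^{-1}\Psi$ and $\chi=\mathbb V\gamma$. Both lie in $H^\infty$, and

$$(\tfrac12-\mathbb D^*)\gamma'=\Psi',\qquad \chi'=-\mathbb V^*\gamma',\qquad\langle u,\Psi'\rangle=-\langle g,\chi'\rangle.$$

Multiply the first two identities by $b$. By (7) and (F2),

$$\|b\chi'\|\le C\|b\Psi'\|+C\|b'\|_\infty\|\Psi\|.$$

Apply this with $b=\operatorname{Im}a$, and with $b=n\tanh((x-\operatorname{Re}a)/n)$ as $n\to\infty$. Hardy's inequality $\|\Psi\|\le2\|(x-\operatorname{Re}a)\Psi'\|$ then gives $\|(x-a)\chi'\|\le C\|(x-a)\Psi'\|$.

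In particular, $\chi'\in L^1$ and $\int\chi'=0$. Therefore

$$|\langle u,\Psi'\rangle|\le C[g]_a\|(x-a)\Psi'\|.$$

By the Riesz representation theorem, there is $\phi$ with $\|\phi\|\le C[g]_a$ such that $u-|x-a|\phi$ annihilates every $\Psi'$. This difference is then constant. ∎

**Lemma 5.** *A regular solution satisfies, pointwise,*

$$\Big|w_t+u_1w_x+\frac1{2\omega}\Lambda w\Big|\le C[w]_x^2. \tag{8}$$

*Proof.* Differentiation gives

$$|\partial_xk|\le C\,\frac{|w(\xi)-w(x)|+|S-w(x)|}{(x-\xi)^2}.$$

By Minkowski's inequality, $(S-w(x))/(x-\xi)$ has $L^2(d\xi)$ norm at most $[w]_x$. The cancellation in (6) and Cauchy–Schwarz now give $|(K_Ah)'(x)|\le C[w]_x[h]_x$. By Lemma 4, $|R'(x)|\le C[w]_x^2$.

Since $d\tau/dw=\omega^{-2}\nu$, Taylor's formula in the singular integral for $\Lambda$ gives $\Lambda g=\omega^{-2}\nu\Lambda w+O([w]_x^2)$. Finally, (4) gives

$$w_t+u_1w_x=\omega\nu\cdot u'. \tag{9}$$

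Inserting (5) proves (8). ∎

We will also use the identity $2h\cdot\Lambda h-\Lambda|h|^2=\pi^{-1}[h]_x^2$, as in [15]. For $\eta\in H^\infty$ it implies

$$\langle\omega^3\eta,\Lambda\eta\rangle\ge\|\Lambda^{1/2}\eta\|^2-\tfrac12\|\Lambda\omega^3\|_\infty\|\eta\|^2. \tag{10}$$

Put $N(f)=\max_{1\le j\le3}\|\partial_x^jw\|_\infty^{1/j}$.

**Lemma 6.** *We have $\|u'\|_\infty\le CN(f)$, and $\langle D\Phi(f)h,h\rangle\le CN(f)\|h\|^2$ for all $h\in H^\infty$.*

*Proof.* By scaling, it suffices to prove both bounds without the factor $N(f)$ when $N(f)\le1$. Then $[g]_x+[u]_x\le C$ for all $x$. By (5) and (6), $|u'|+|u''|\le C$.

A dot denotes the derivative with respect to $f$ in the direction $h$. We write $O(h)$ for terms of $L^2$ norm at most $C\|h\|$.

Let $M$ have kernel $A'(S)/(x-\xi)$. For fixed $\phi\in\{g,u\}$,

$$\dot K_A\phi=\int A'(S)S_h\,\phi'(\xi)\,d\xi=h\,M\phi'-M(h\phi').$$

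Moreover, $|M\phi'(x)|\le C(\|\phi'\|_{C^1}+[\phi]_x)\le C$. To see this, use the principal value cancellation on $|x-\xi|<1$, and integrate by parts against $\phi(\xi)-\phi(x)$ elsewhere. Hence $\dot K_A\phi=O(h)$.

Next,

$$\partial_\xi k=\frac{A'(S)-A'(w(x))\mathbf 1_{|x-\xi|<1}}{x-\xi}\,w'(\xi)+O\Big(\frac1{1+|x-\xi|^2}\Big).$$

By (F1) and the boundedness of the truncated Hilbert transform, $K_A\partial_x$ is bounded on $L^2$.

Put $\eta=\omega^{-2}\nu h$, so that $\dot g=\eta'+O(h)$. Differentiating (4) gives

$$(\tfrac12-\mathbb D)(\dot u+\tfrac12\Lambda\eta)=K_{A_2}\eta'-\tfrac12\mathbb D(H\eta)'+O(h)=O(h).$$

Thus $\dot u=-\frac12\Lambda\eta+O(h)$. Since $D\Phi(f)h=\omega\nu\cdot\dot u-u_1h'$,

$$\langle D\Phi(f)h,h\rangle\le-\tfrac12\langle\omega^3\eta,\Lambda\eta\rangle+\tfrac12\langle u_1'h,h\rangle+C\|h\|^2.$$

Now use (10). ∎

## 3. Analyticity

**Proposition 7.** *Let $f$ be a regular solution on $[0,T]$ with $|f_x|\le L$. Then $f(T,\cdot)$ extends holomorphically to $|\operatorname{Im}x|<cT$, with $|f_x|\le C$ there.*

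Applied on $[t/2,t]$, this gives the first assertion of Theorem 1. For the proof, scale to $T=1$, identify $\mathbb R^2$ with $\mathbb C$, and put $d(z)=\operatorname{dist}(z,\Gamma_t)$.

### Step 1. A holomorphic velocity field

The stress is symmetric and divergence free. Hence $\mathsf T=\nabla^2U-(\Delta U)I$ for an Airy function $U$, and $\Delta U=2p$.

The field $W=v-\frac12\nabla U$ satisfies $\nabla W+\nabla W^\top=-pI$, so it is holomorphic. The stress boundary condition says that $\nabla U-\nu$ is constant along $\Gamma_t$. After subtracting an affine function from $U$, we have

$$U=0,\quad\nabla U=\nu,\quad W=v-\tfrac12\nu\ \text{ on }\Gamma_t;\qquad W'=\tfrac12(-p+i\varpi), \tag{11}$$

where $\varpi=\partial_xv_2-\partial_yv_1$ is the vorticity.

We record two qualitative consequences of (F3), with no uniformity claimed. First, $\nabla v,p\in L^2(\Omega_t)$. Indeed, integration by parts and Young's inequality bound their $L^2$ norms at vertical depth $d$ by $O(\log(2/d))$ for $d<1$ and by $O(1/d)$ for $d\geq1$.

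Second, with $\zeta(\xi)=\xi+if(\xi)$, we have $p=\operatorname{Re}\frac1{2\pi}\int\frac{\beta'\,d\xi}{z-\zeta}$. Since $\varpi\to0$ at large depth,

$$W(z)=-\tfrac12\nu(\infty)+\frac1{4\pi}\int_{\Gamma_t}\frac{\beta\,d\zeta}{\zeta-z}.$$

Here $\beta\in C^\infty([0,1],H^\infty)$. So $W$ and $W'$ are bounded and jointly continuous up to the boundary, and $\nabla U$ is bounded.

The uniform estimate we need is

$$|W'(z)|\le C/d(z). \tag{12}$$

To prove it, take $a=\operatorname{Re}z+id(z)$. Since $g$ and $\nu$ are bounded by $2$, Lemma 4 gives $[u-\frac12\nu]_a\le Cd^{-1/2}$. Cauchy's formula for $W'$ is unaffected by subtracting a constant from $W$, and $|\zeta(\xi)-z|\ge c|\xi-a|$. Cauchy–Schwarz now gives (12).

### Step 2. A harmonic barrier

Let $e$ be the finite-energy harmonic function in $\Omega_t$ with boundary values $f-mx$. Flatten the boundary by $(x,y)\mapsto(x,y-f(t,x))$. Lax–Milgram and elliptic regularity show that $e$ is smooth in $(t,z)$ up to the boundary, with $\nabla e,\nabla e_t\in H^k(\Omega_t)$ for all $k$.

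Since $\Omega_t$ lies in a half-plane, the maximum principle holds there for subharmonic functions of growth $o(|z|)$. In particular, $e$ and $e_t$ are bounded.

The function $Y=mx-y+e$ is positive and harmonic, and vanishes on $\Gamma_t$. It is therefore the imaginary part of a conformal map onto the upper half-plane. The hyperbolic metric of $\Omega_t$ is $|dz|/r$, where $r=Y/|\nabla Y|$, and Koebe's theorem gives $d/2\le r\le2d$.

Write $\varrho$ for the hyperbolic distance between $z$ and $\tilde z$. Joining these points by a path that goes down, along a translate of $\Gamma_t$, and up again gives

$$\varrho\le C\log\Big(2+\frac{|z-\tilde z|}{\min(d(z),d(\tilde z))}\Big). \tag{13}$$

Integration along a geodesic, using (12), gives

$$\Big|\log\frac{Y(z)}{Y(\tilde z)}\Big|+\Big|\log\frac{d(z)}{d(\tilde z)}\Big|+|W(z)-W(\tilde z)|\le C\varrho. \tag{14}$$

The function $G=Y_t+W\cdot\nabla Y$ is bounded, and it is harmonic because $W$ is holomorphic. On $\Gamma_t$ we have $Y_t+v\cdot\nabla Y=0$. By (11), on the boundary,

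$$G=\tfrac12|\nabla Y|\le-\tfrac12\sqrt{1+L^2}\,Y_y .$$

Since $|\nabla Y|$ is subharmonic and $Y_y$ is harmonic, it follows that $\frac12|\nabla Y|\le G\le C|\nabla Y|$ throughout $\Omega_t$.

Consider a trajectory $\dot z=W(t,z)$. Along it, $\frac d{dt}Y=G$ and $\frac d{dt}\nabla Y=\nabla G-(\nabla W)^\top\nabla Y$. Harnack's inequality gives $|\nabla G|\le G/r$. Together with (12), this yields

$$\frac1{2r}\le\frac d{dt}\log Y\le\frac Cr,\qquad|\dot r|\le C_0. \tag{15}$$

Trajectories thus stay in the fluid. They define holomorphic flow maps $\psi_{s,t}:\Omega_s\to\Omega_t$ for $s\le t$.

### Step 3. Trajectories retreat from the boundary

We claim that

$$d(\psi_{0,t}(z))\ge ct\qquad\text{for all }z\in\Omega_0. \tag{16}$$

Take a trajectory $z(t)$ on $[t_0,t_1]$ and a number $\ell\ge t_1-t_0$. Start a second trajectory $\tilde z$ at time $t_0$, at distance $K\ell$ vertically below $z(t_0)$. For $K=K(L)$ large, (15) gives $r(\tilde z(t))\ge\ell$ on $[t_0,t_1]$. Hence $\log Y(\tilde z)$ increases by at most $C$.

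By the Schwarz–Pick lemma and (13), the hyperbolic distance between the two trajectories stays below $C\log(2+\ell/r(t_0))$, where $r(t)=r(z(t))$. Now (14) and (15) imply

$$\int_{t_0}^{t_1}\frac{dt}{r(t)}\le C\log\Big(2+\frac\ell{r(t_0)}\Big),\qquad r(t_1)\ge c\,\ell\Big(2+\frac\ell{r(t_0)}\Big)^{-C}. \tag{17}$$

By the first inequality, there is $M=M(L)$ such that $r$ doubles within time $Mr(t_0)$, whenever $t_0+Mr(t_0)\le1$.

Suppose that $r<1/(2M)$ on all of $[0,1]$. The successive doubling times satisfy $t_j\le Mr(t_j)$, and hence $t_j+Mr(t_j)<1$. Doubling would then continue forever, which is impossible.

Thus $r(t_0)\ge1/(2M)$ for some $t_0$. The second inequality in (17), with $\ell=t_1=1$, gives $r(1)\ge c$. Scaling proves (16).

Put $\psi=\psi_{0,1}$. By (13), (14) and (16), the Euclidean distance $q(t)$ between two trajectories obeys

$$|\dot q|\le C\log(2+q/t)\le C(\log(2/t)+q).$$

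Therefore $q(0)\le C(1+q(1))$. For every disc $B$ of radius $\rho$, it follows that

$$|\psi^{-1}(B)|\le C(1+\rho)^2. \tag{18}$$

### Step 4. Continuation of the Cauchy transform

For $a\notin\overline{\Omega_1}$, put $h(t,z)=(\psi_{t,1}(z)-a)^{-3}$. This function is holomorphic in $z$ and solves $h_t+W\cdot\nabla h=0$. At infinity, $h=O(|z|^{-3})$, $\nabla h=O(|z|^{-4})$ and $U=O(|z|)$.

Since $U=0$ on $\Gamma_t$, the transport theorem and Green's formula give

$$\frac d{dt}\int_{\Omega_t}h=\int_{\Omega_t}(v-W)\cdot\nabla h=\frac12\int_{\Omega_t}\nabla U\cdot\nabla h=0.$$

Consequently,

$$\int_{\Omega_1}\frac{dA(z)}{(z-a)^3}=J(a):=\int_{\Omega_0}\frac{dA(z)}{(\psi(z)-a)^3}. \tag{19}$$

Translate an arbitrary point of $\Gamma_1$ to $0$. By (16), (18) and a dyadic decomposition, $J$ is holomorphic and bounded by $C$ on a disc $B_\rho$ about $0$, where $\rho=\rho(L)$.

Define

$$F(a)=\frac1\pi\int_{\Omega_1\cap B_{2\rho}}\frac{dA(z)}{a-z}.$$

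Then $F$ is continuous, $|F|\le C$, and $\bar\partial F=1$ in $\Omega_1\cap B_{2\rho}$. On $B_\rho\setminus\overline{\Omega_1}$, identity (19) gives

$$F''(a)=\frac2\pi\int_{\Omega_1\setminus B_{2\rho}}\frac{dA(z)}{(z-a)^3}-\frac2\pi J(a).$$

The right side is holomorphic and bounded by $C$ on all of $B_\rho$.

Choose a rectangle $Q=\{|x|<\rho',\ |y|<(L+1)\rho'\}\subset B_\rho$, with $\rho'=\rho'(L)$. The set $Q\setminus\overline{\Omega_1}$ is connected and contains a disc of radius $\rho'/2$. Integrating twice, we find a holomorphic function $E$ on $Q$ that equals $F$ on this set and satisfies $|E|\le C$.

The function $\Sigma(a)=\bar a-F(a)+E(a)$ is then continuous and bounded by $C$ on $Q$. It is holomorphic in $Q\cap\Omega_1$ and equals $\bar a$ on $Q\cap\Gamma_1$.

### Step 5. Reflection

Let $Z$ map the lower half-plane conformally onto $\Omega_1$, with $Z(0)=0$, $Z(\infty)=\infty$ and $|Z'(-i)|=1$. The maximum principle gives $|Y_x|\le-LY_y$, which means that

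$$|\arg Z'|\le\arctan L=:\alpha\pi/2,\qquad \alpha<1.$$

Thus $(Z')^{1/\alpha}$ has nonnegative real part. The Schwarz lemma yields

$$c|\operatorname{Im}\zeta|^\alpha\le|Z'(\zeta)|\le C|\operatorname{Im}\zeta|^{-\alpha}\qquad(|\zeta|\le1). \tag{20}$$

Hence $|Z(\zeta)|\le C|\zeta|^{1-\alpha}$, and $Z$ maps a half-disc of radius $c$ into $Q$. The formula $Z(\zeta)=\overline{\Sigma(Z(\bar\zeta))}$ extends $Z$ holomorphically to the whole disc, with $|Z|\le C$.

Cauchy's estimates and (20) give $|Z'(0)|\ge cy^\alpha-Cy$ for small $y>0$. Because $\alpha<1$, this implies $|Z'(0)|\ge c$, and so $\operatorname{Re}Z'(0)\ge c$.

The holomorphic function $Z_1(\zeta)=\frac12\big(Z(\zeta)+\overline{Z(\bar\zeta)}\big)$ therefore has an inverse on a disc of radius $c$. On that disc, $-i(Z-Z_1)\circ Z_1^{-1}$ is a holomorphic extension of $f(1,\cdot)$ bounded by $C$. The boundary point was arbitrary, so Proposition 7 follows. ∎

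### Two interpolation estimates

A regular solution with slope at most $L$ on $(0,t]$ satisfies $\|\partial_x^jw(t)\|_\infty\le C_jt^{-j}$. It follows that

$$t\|w_x(t)\|_\infty\le C\operatorname{osc}_t(w(t))^{1/2},\qquad tN(f(t))\le C\big(t\|w_x(t)\|_\infty\big)^{1/6}. \tag{21}$$

For the first estimate, optimize the Taylor bound $|w_x|\le C\ell^{-1}\operatorname{osc}_t(w)+C\ell t^{-2}$ over $\ell\le t$. For the second, interpolate between $\partial_xw$ and $\partial_x^5w$.

## 4. Continuation

In this section and the next, $m=0$. Integration by parts, justified by $v\in L^\infty$ and $\nabla v,p\in L^2$, gives

$$\frac d{dt}\int(\omega-1)\,dx=-\int_{\Gamma_t}\kappa\,\nu\cdot v=-\frac12\int_{\Omega_t}|\nabla v+\nabla v^\top|^2\le0. \tag{22}$$

For a Lipschitz solution with slope at most $L$ and initial slope $w_0=f_0'$, it follows that

$$\|w(t)\|+\|u(t)\|+\|f_t(t)\|\le C\|w_0\|. \tag{23}$$

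**Lemma 8.** *If a Lipschitz solution has slope at most $L$ on $[0,T)$ and $0<t_1<T<\infty$, then*

$$\sup_{t_1\le t<T}\|f(t)\|_{H^2}\le C(L,t_1,T,\|f_0\|_{H^1}).$$

*Proof.* Constants may depend on the listed quantities. Proposition 7 bounds $N(f(t))$ for $t\ge t_1/2$. Put $h=f_{xx}$ and $\eta=g'=\omega^{-2}\nu h$. By (4) and (5),

$$h_t+u_1h_x+2u_1'h=\omega\nu\cdot(-\tfrac12\Lambda\eta+R'').$$

Lemma 6 bounds $\|u'\|_\infty$, while (6) and (23) bound $\|R''\|$. By (10),

$$\frac d{dt}\|h\|^2\le C(1+\|h\|^2)-\|\Lambda^{1/2}\eta\|^2.$$

Interpolation gives $\|\eta\|^3\le\|g\|\,\|\Lambda^{1/2}\eta\|^2$. Thus $q=\|h\|^2$ obeys $\dot q\le C-cq^{3/2}$. This bounds $q$ for $t\ge t_1$, whatever the value of $q(t_1/2)$. The lower norms are bounded by (23). ∎

Lemma 8 and the continuation criterion of Theorem MP complete the proof of Theorem 1.

## 5. Proof of Theorem 2

**Lemma 9.** *Let $\delta\le\delta_0(L)$. Suppose that a solution from Theorem MP has data satisfying (2), and satisfies (3) on $(0,T']$, where $T'\le\delta^4\ell_0$ is finite. Then, for $0<t\le T'$:*

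1. *$\operatorname{osc}_{T'}(w(t))+\operatorname{osc}_{T'}(u(t))\le C\delta$.*
2. *The value $w(t,x)$ is within $C\delta$ of the mean of $w_0$ over an interval of length $t/\delta^4$ whose center is within $C\sqrt t\,\|w_0\|$ of $x$.*
3. *$t\|w_x(t)\|_\infty\le C\delta^{6/5}$.*

*Proof.* Fix $\rho\in(0,T']$ and rescale so that $\rho=1$. Let $\bar u(t,x)$ be the mean of $u(t)$ over $[x-1,x+1]$. Choose any integral curve of $\dot X=\bar u_1(t,X)$ on $[0,1]$; one passes through each point. In this moving frame, set

$$\tilde f(t,x)=f(t,x+X(t))-\int_0^t\bar u_2(s,X(s))\,ds,$$

$$\tilde u(t,x)=u(t,x+X(t))-\bar u(t,X(t)),\qquad\tilde w=\tilde f_x.$$

Then $\tilde f_t=\tilde u_2-\tilde w\tilde u_1$.

Let $\bar w$ be the mean of $\tilde w(0)$ over the interval of length $\delta^{-4}$ centered at $0$. Put

$$\|h\|_*=\|(1+x^2)^{-1/2}h\|,\qquad a(t)=\|\tilde w(t)-\bar w\|_*.$$

Hypothesis (2) gives $a(0)\le C\delta^2$. Lemma 4 gives $\|\tilde u\|_*+\|\tilde f_t\|_*\le Ca(t)$.

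Let $D_\ell$ be the difference quotient with step $\ell\le1$. The decomposition

$$\tilde w(t)-\bar w=(\tilde w-D_\ell\tilde f)(t)+D_\ell(\tilde f(t)-\tilde f(0))+(D_\ell\tilde f(0)-\bar w)$$

and (3) imply

$$a(t)\le C_1\Big(\frac{\ell\delta}t+\frac1\ell\int_0^ta(s)\,ds+\delta^2\Big).$$

Take $\ell=\min(2C_1t,1)$. For $t\le1/(2C_1)$, absorb the integral term into $\sup a$. For later times, use Gronwall's inequality. This gives

$$a(t)\le C\delta\qquad(0\le t\le1). \tag{24}$$

Since $|\tilde w_x(1)|\le\delta$, we get $|\tilde w(1,0)-\bar w|+[\tilde w(1)]_0\le C\delta$. Also $|\dot X|\le C\|w_0\|$ in the rescaled variables. Undoing the scaling proves assertion 2, as well as

$$[w(t)]_x^2\le C\delta^2/t. \tag{25}$$

We also obtain $[w(t)]_{x+i\rho}\le C\delta\rho^{-1/2}$ for all $t,\rho\le T'$. This follows from (24) when $t\le\rho$ and from (25) when $\rho<t$. Together with Lemma 4, it proves assertion 1.

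For assertion 3, return to the rescaled moving frame. Splitting the integral for $\Lambda w$ at distances $\delta t$ and $t/\delta$, and using $|w_{xx}|\le Ct^{-2}$, gives $|\Lambda w|\le C\delta|\log\delta|/t$.

Set $k_0=\frac12(1+\bar w^2)^{-1/2}$. By (8), (24) and (25),

$$\tilde w_t+k_0\Lambda\tilde w=\mathcal R,\qquad\|\mathcal R(t)\|_*\le C\delta^2|\log\delta|/t.$$

Let $P_s$ be the Poisson kernel, and now take $\ell=\delta^{3/2}$. Duhamel's formula gives

$$P_\ell'*\tilde w(1)=P'_{\ell+k_0(1-\delta)}*\tilde w(\delta)+\int_\delta^1P'_{\ell+k_0(1-t)}*\mathcal R(t)\,dt.$$

Evaluate this at $x=0$. With $s=\ell+k_0(1-\delta)\ge c$, the first term on the right equals

$$P_s'*(\tilde w(0)-\bar w)+P_s''*(\tilde f(\delta)-\tilde f(0)),$$

which is $O(\delta^2)$. Since $\|(1+|x|)P_s'\|\le Cs^{-3/2}$ for $s\le2$, the integral is at most

$$C\delta^2|\log\delta|\big(|\log\delta|+\ell^{-1/2}\big)\le C\delta^{6/5}.$$

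Finally, $\tilde w_x(1)$ is bounded and Lipschitz, with constants depending only on $L$. It therefore differs from $P_\ell'*\tilde w(1)$ by at most $C\ell|\log\ell|\le C\delta^{6/5}$. ∎

### A priori bounds

Let $f_0\in H^s$ satisfy (2), with $\delta$ small in terms of $L$. By continuity in $H^s$ and (21), the bounds (3) hold for small $t$. Lemma 9 improves them to $L+\frac12$ and $\delta/2$. A continuity argument and Theorem 1 show that $T_+\ge T$ and that (3) holds on $(0,T)$.

We also have a critical energy estimate on $[0,T']$. If $\operatorname{osc}_{T'}(b)\le C\delta$, split $b$ into its mollification at scale $T'$ and a remainder. The first part has Lipschitz constant at most $C\delta/T'$, and the second has BMO norm at most $C\delta$.

Apply (7) to the first part. To the second, apply the Coifman–Rochberg–Weiss estimate $\|[b,H]\|_{L^2\to L^2}\le C\|b\|_{\rm BMO}$ from [16]. This gives

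$$\|[b,H]w_x\|\le C\delta\big(\|w_x\|+\|w\|/T'\big).$$

By Lemma 9, this applies to $b=w$ and $b=u_1$. Observe that

$$[w]_x^2=2\pi\big([w,H]w_x\big)(x),\qquad \langle\Lambda w,u_1w_x\rangle=\tfrac12\langle w_x,[u_1,H]w_x\rangle.$$

Testing (8) against $\Lambda w$ and absorbing the small terms yields

$$\|\Lambda^{1/2}w(t)\|^2\le\|\Lambda^{1/2}w_0\|^2+Ct\,(T')^{-2}\|w_0\|^2. \tag{26}$$

### Stability and uniqueness

Let $f$ and $\hat f$ be Lipschitz solutions satisfying (3), and put $h=f-\hat f$. Apply Lemma 6 along the segment between them. By (21), for $\delta$ small,

$$\frac d{dt}\|h\|\le\frac{C\delta^{1/6}}t\|h\|\le\frac1{2t}\|h\|.$$

Together with (23), this gives, for $0<s\le t$,

$$\|h(t)\|\le(t/s)^{1/2}\Big(\|h(0)\|+Cs\big(\|f_0'\|+\|\hat f_0'\|\big)\Big). \tag{27}$$

If $h(0)=0$, let $s\to0$ to get $h=0$. Solutions that agree near $t=0$ agree afterwards by Theorem MP. This proves uniqueness in (a).

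In general, the choice $s=\min(t,\|h(0)\|)$ gives Hölder continuous dependence in $C([0,T'],L^2)$.

A Lipschitz solution that is continuous in $H^{3/2}$ or in $C_0^1$ has $\operatorname{osc}_t(w(t))\to0$ as $t\to0$. By (21), $tN(f(t))\to0$, so the same argument applies whatever its slope bound. This proves uniqueness in (b).

### Existence and continuity

Mollification preserves (2). By (27), the solutions with mollified data converge in $C([0,T'],L^2)$. By Lemma 8 and interpolation, they converge in $C([t_1,T'],H^s)$ for all $t_1>0$ and $s<2$.

Continuity of the semiflow and the continuation criterion in Theorem MP show that the limit solves (1) and is smooth for $t>0$. It inherits (3), (23), (27), the bound of Lemma 8, and the inequality $\int(\omega(t)-1)\le\int(\omega(0)-1)$. It also inherits (26) when $f_0\in H^{3/2}$.

Now let $f_{0,n}\to f_0$ in $\mathcal X$, with all data satisfying (2). The same estimates give convergence of the solutions in $C([t_1,T'],\mathcal X)$. To prove both continuity at $t=0$ and continuous dependence, it remains to show that $f_n(t_n)\to f_0$ in $\mathcal X$ whenever $t_n\to0$. Convergence in $L^2$ follows from (23).

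* For $H^1$, we have $w_n(t_n)\rightharpoonup w_0$ in $L^2$, and the limit superior of the energies in (22) is at most the energy of $w_0$. Uniform convexity of $\sqrt{1+w^2}$ on $|w|\le L+1$ gives strong convergence.
* For $H^{3/2}$, combine weak convergence with (26).
* For $H^1\cap C_0^1$, the initial slopes and their mollifications are uniformly equicontinuous. Thus (2) holds with an arbitrarily small $\delta'$ in place of $\delta$, at a common scale. Lemma 9(2) gives $\limsup\|w_n(t_n)-w_0\|_\infty\le C\delta'$.

This proves (a) and (b). Part (c) follows from (3), (23) and $\|w\|_\infty\le C\|w\|^{2/3}\|w_x\|_\infty^{1/3}$. ∎

## 6. Proof of Theorem 3

By (11), $\nu\cdot\partial_\tau v=\operatorname{Im}W'=\varpi/2$ on the boundary. Hence (9) becomes

$$w_t+u_1w_x=\tfrac12\omega^2\varpi. \tag{28}$$

We will find a curve with a vertical tangent at which the vorticity makes the tangent turn further.

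### The vorticity of a curve

Let $\Gamma$ be a smooth embedded curve that agrees with the real axis outside a compact set. Orient it from left to right, and let $\Omega$ be the region below it.

Consider functions $V\in H^2_{\rm loc}(\mathbb R^2)$ that vanish outside $\Omega$ and have $\nabla^2V\in L^2$. They vanish on a half-plane. Poincaré's inequality on circles therefore bounds $\nabla V/(1+|z|)$ and $V/(1+|z|)^2$ in $L^2$ by $\|\nabla^2V\|_{L^2}$. In particular, $C_c^\infty(\Omega)$ is dense in this space.

It follows that there is a unique biharmonic $U$ in $\Omega$ with

$$U=0,\quad\nabla U=\nu\ \text{ on }\Gamma,\qquad\nabla^2U\in L^2(\Omega).$$

It minimizes $\int|\nabla^2U|^2$ among functions with these boundary values.

Put $p=\frac12\Delta U$. Define $\varpi$ by $\varpi_x=p_y$, $\varpi_y=-p_x$, and $\varpi\to0$ as $y\to-\infty$. This normalization is possible because $|\nabla p|=O(y^{-2})$. For a smooth graph, (11) shows that $\varpi$ is the fluid vorticity.

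Boundary values of $\varpi$ vary continuously under smooth compactly supported deformations of $\Gamma$. This follows by pulling back the variational problem and using boundary regularity for the biharmonic Dirichlet problem [17].

**Lemma 10.** *There is such a curve, with tangent angle $\theta\in(-\pi/2,\pi/2]$, and a point $P$ on it where $\theta(P)=\pi/2$ and $\varpi(P)>0$.*

*Proof.* Fix a smooth nonincreasing function $b_0$ that equals $2$ on $(-\infty,2]$ and $1$ on $[3,\infty)$. Put $b(y)=b_0(\varepsilon y)$ for small $\varepsilon$. Consider the finger

$$\Pi=\{0<x<b(y),\ 1<y<5/\varepsilon\}.$$

Close it at the top and join it to the real axis by smooth arcs whose shapes do not depend on $\varepsilon$. Do this so that $|\theta|\le\pi/2$ on the resulting curve.

In $\Pi$, define

$$U^a=-x+\frac{x^2}b+\frac{(1+b'^2)^{-1/2}-1}{b^2}\,x^2(x-b)-\frac{(1/b)''}6\,x^2(x-b)^2.$$

On both walls, $U^a=0$ and $\nabla U^a=\nu$ exactly. In $\Delta^2U^a$, the terms of order $\varepsilon^2$ are $4(1/b)''$ and $-4(1/b)''$, and they cancel. Thus $\Delta^2U^a$ and all its derivatives are $O(\varepsilon^4)$. At $x=0$,

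$$\partial_x\Delta U^a=-3\frac{b'^2}{b^2}+2b\Big(\frac1b\Big)''+O(\varepsilon^4)=-2\Big(\frac{b'}b\Big)'-\frac{b'^2}{b^2}+O(\varepsilon^4). \tag{29}$$

Extend $U^a$ over the base and cap by fixed functions with the required boundary values, equal to $y$ far away. Minimality then gives $\int_\Omega|\nabla^2U|^2\le C/\varepsilon$.

The difference $V=U-U^a$ vanishes with its gradient on the walls. On every horizontal section of $\Pi$,

$$\int(V^2+|\nabla V|^2)\,dx\le C\int|\nabla^2V|^2\,dx. \tag{30}$$

For $y_0\in[1/\varepsilon,4/\varepsilon]$, put $\phi=\chi(y)\exp(-\gamma\sqrt{1+(y-y_0)^2})$. Here $\chi$ is a cutoff supported in $(1,5/\varepsilon)$ and equal to $1$ on $[2,5/\varepsilon-1]$. Then $|\phi'|+|\phi''|\le C\gamma\phi+Ce^{-c/\varepsilon}$.

Test the equation for $V$ against $\phi V$, fix $\gamma$ small, and use (30). We obtain

$$\int_\Pi\phi|\nabla^2V|^2\le C\varepsilon^8+C\varepsilon^{-1}e^{-c/\varepsilon}\le C\varepsilon^8.$$

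Local boundary regularity [17] gives $|\nabla^3V|\le C\varepsilon^4$ for $1/\varepsilon\le y\le4/\varepsilon$.

Integrate $d\varpi$ across the section $y=1/\varepsilon$, where $\nabla\Delta U^a=0$, and then up the left wall. By (29),

$$\varpi(0,4/\varepsilon)-\varpi(2,1/\varepsilon)=\frac\varepsilon2\int\Big(\frac{b_0'}{b_0}\Big)^2+O(\varepsilon^3).$$

Fix $\varepsilon$ so small that this is positive. Then either $\varpi>0$ at a point with $\theta=\pi/2$, or $\varpi<0$ at a point with $\theta=-\pi/2$. Reflection in a vertical line reduces the second case to the first. Call the resulting point $P$.

Finally, write the curve as $(X_1(s),X_2(s))$. Choose $\varphi\in C_c^\infty$ with $\varphi'=1$ near $\{\theta=-\pi/2\}$ and $\varphi'=0$ near $\{\theta=\pi/2\}$. Replace $X_1$ by $X_1+\lambda\varphi$ for small $\lambda>0$. This removes all downward vertical tangents and preserves $\theta(P)=\pi/2$ and $\varpi(P)>0$. ∎

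### Nearby graphs overturn

Perturb the curve of Lemma 10 in the same way, now with $\varphi'=1$ near $\{\theta=\pi/2\}$. This gives a smooth family $\Gamma_\lambda$, $0\le\lambda\le\lambda_0$, with marked points $P_\lambda$ at which $\varpi\ge c>0$. For $\lambda>0$, the curve $\Gamma_\lambda$ is the graph of a $C_c^\infty$ function.

Choose a small $\vartheta>0$ such that $\theta\ge-\pi/2+2\vartheta$ on all these curves. Rotate the plane clockwise by $\vartheta$. Every $\Gamma_\lambda$, including $\Gamma_0$, becomes a graph $F_\lambda\in mx+H^\infty$, with $m=-\tan\vartheta$ and $|F_\lambda'|\le\cot\vartheta$. This family is compact in every $mx+H^k$. Constants below are independent of $\lambda$.

Let $f^a$ be the degree-four Taylor polynomial in $t$ determined formally by $f_t=\Phi(f)$ and $f(0)=F_\lambda$. Smoothness of $\Phi$ gives uniform Sobolev bounds for $f^a-mx$, and

$$\|f^a_t-\Phi(f^a)\|\le Ct^4.$$

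For $\lambda>0$, take the solution of Theorem MP in the original coordinates and rotate it. Consider the maximal interval in $[0,\min(T_+,t_*))$ on which it is a graph $f$ with $\|f_x-f^a_x\|_\infty\le\eta$. The constants $\eta$ and $t_*$ will be small.

On this interval $f$ is a regular solution for $t>0$, and $\operatorname{osc}_t(f_x)\le C(\eta+t)$. If $\eta$ and $t_*$ are small enough, (21) and Lemma 6 show that $h=f-f^a$ obeys

$$\frac d{dt}\|h\|\le\frac1{2t}\|h\|+Ct^4.$$

Also $\|h(t)\|=O(t)$ as $t\to0$, because $\|f_t\|\le C\|g\|$ is bounded. Therefore $\|h(t)\|\le Ct^5$. Proposition 7 gives $\|h_{xx}\|_\infty\le C/t$, so

$$\|h_x\|_\infty\le C\|h\|^{2/5}\|h_{xx}\|_\infty^{3/5}\le Ct^{7/5}. \tag{31}$$

Decrease $t_*$ so that $Ct_*^{7/5}<\eta/2$. By continuity, (31) then holds for all $t<\min(T_+,t_*)$.

Let $x_\lambda$ be the rotated abscissa of $P_\lambda$. From (28) and (31),

$$f_x\big(t,x_\lambda+t\,u_1(0,x_\lambda)\big)\ge F_\lambda'(x_\lambda)+ct-Ct^{7/5}.$$

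Fix $t_*$ so small that $ct_*-Ct_*^{7/5}>0$. As $\lambda\to0$, we have $F_\lambda'(x_\lambda)\to\cot\vartheta$.

If $T_+>t_*$ and $\lambda$ is small, the rotated slope therefore exceeds $\cot\vartheta$ at time $t_*$. The tangent angle in the original coordinates then exceeds $\pi/2$, which is impossible for a graph. Hence $T_+\le t_*$ for all small $\lambda>0$.

By Theorem 1, the original slope is unbounded as $t\to T_+$. The rotated slope is bounded, so Proposition 7 bounds the curvature on $[T_+/2,T_+)$.

Finally, if $f_0$ is one of these data, put $f_{0,n}(x)=n^{-1}f_0(nx)$. Its lifespan is $T_+(f_0)/n$. The sequence is bounded in $H^{3/2}\cap W^{1,\infty}$ and tends to $0$ in every $H^s$ with $s<3/2$. ∎
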